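\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,twoside,left=3cm,right=2.8cm,top=3.1cm,bottom=2.3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A short proof of stability in the B-theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the stability theorem of Herscovici, Livshyts, Rotem and Volberg for the Gaussian B-inequality. The deficit in the even Poincar\'e inequality is a non-negative quadratic form, and the theorem follows from the Cauchy--Schwarz inequality for this form, applied to $|x|^2$ and the norm of the body. We also shorten the proof of stability in the strong B-inequality.
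\end{abstract}
\maketitle

\section{Introduction}

Throughout, $\gamma$ is the standard Gaussian probability measure on $\R^n$. A convex body is a compact convex set with non-empty interior, and it is \emph{symmetric} if it coincides with its reflection in the origin. For such a body $K$ and $a,b>0$, the B-theorem of Cordero-Erausquin, Fradelizi and Maurey \cite{CFM} is the inequality
\begin{equation}\label{B}
\gamma(\sqrt{ab}K)\geq\sqrt{\gamma(aK)\gamma(bK)}.
\end{equation}
It answered a question of Banaszczyk, recorded by Lata{\l}a \cite{Lat}. As explained in \cite{CLR}, the result can already be found in a 1975 paper of Brascamp and Lieb \cite{BL75}. Extensions to rotation-invariant measures and to pairs of convex sets appear in \cite{CR} and \cite{MNT}.

Herscovici, Livshyts, Rotem and Volberg \cite{HLRV} showed that near-equality in \eqref{B} forces the in-radius $r(K)=\max\{r:\, rB_2^n\subset K\}$ to be very large or very small. The purpose of this note is to give a simple proof of their theorem, in the following form. We write $\log_+=\max(\log,0)$.

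\begin{theorem}\label{main}
Let $0<a<b<\infty$ and $\epsilon>0$. If a symmetric convex body $K\subset\R^n$ satisfies
$$\gamma(\sqrt{ab}K)\leq(1+\epsilon)\sqrt{\gamma(aK)\gamma(bK)},$$
then
$$r(K)\geq\frac1b\sqrt{\log_+\frac{(\log(b/a))^2}{16\,n\,\epsilon}}
\qquad\text{or}\qquad
r(K)\leq\frac{8\sqrt n}{a}\,\epsilon^{\frac1{n+1}}\bigl(\log(b/a)\bigr)^{-\frac2{n+1}}.$$
\end{theorem}

This contains \cite[Theorem 1.1]{HLRV}, which has unspecified absolute constants and $n^2$ in place of $n$ under the logarithm. (The endpoint $a=0$ is formally allowed there, but the second bound is then infinite.) We deduce Theorem \ref{main} from a single lower bound on the deficit.

\begin{theorem}\label{deficit}
For every symmetric convex body $K\subset\R^n$ and $0<a<b<\infty$ there is $\rho\in[a\,r(K),\,b\,r(K)]$ such that
$$\log\frac{\gamma(\sqrt{ab}K)}{\sqrt{\gamma(aK)\gamma(bK)}}\geq\frac{(\log(b/a))^2}{4(n+1)^2}\,\rho^2e^{-\rho^2}.$$
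\end{theorem}

\begin{remark}\label{sqrt}
Under the hypotheses of Theorem \ref{main} we also obtain
$$r(K)\geq\frac1b\sqrt{\log_+\frac{(\log(b/a))^2}{16\,n^2\epsilon}}
\qquad\text{or}\qquad
r(K)\leq\frac{7n\sqrt\epsilon}{a\log(b/a)}.$$
The order $\sqrt\epsilon$ is attained by small Euclidean balls, see \cite[Remark 1.2]{HLRV}.
\end{remark}

Like the earlier arguments, ours starts from the fact that the second derivative of $-\log\gamma(e^tK)$ is the deficit of the function $|x|^2$ in the Poincar\'e inequality for even functions. In \cite{HLRV} this deficit is estimated by tracing near-equality through the $L^2$ proof of that inequality. This involves two Neumann problems, Bochner's formula, a trace theorem, smooth approximation and Gaussian isoperimetry. The closest later work is that of Putterman \cite{Put}, who also follows the $L^2$ proof, with two applications of Bochner's formula for a regularized measure. Adding a version of Klartag's improved Lichnerowicz inequality, he obtains sharp dimension-free estimates for the covariance matrix of $\gamma$ restricted to $K$. We do not recover those estimates.

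Our proof of Theorem \ref{main} does not examine near-equality in any intermediate step. The deficit is a non-negative quadratic form, so Cauchy--Schwarz bounds it from below by its pairing with any even test function. This principle was used by Courtade and Fathi \cite{CF} to study the stability of Poincar\'e constants. The new point is the choice of the test function $1-\|x\|_K$. It vanishes on $\partial K$, so its pairing with $|x|^2$ is computed by one integration by parts, and its Lipschitz constant is $1/r(K)$. The only results we quote are the divergence theorem and the ordinary Gaussian Poincar\'e inequality on a convex set.

The paper \cite{HLRV} also treats the strong B-inequality, in which dilations are replaced by the diagonal maps $e^p=\operatorname{diag}(e^{p_1},\dots,e^{p_n})$, $p\in\R^n$. For completeness we give a shorter proof of that result too; it uses one Neumann problem. Below, $n_x$ is the outer unit normal at a boundary point $x$, and $\gamma^+$ is the Gaussian surface area.

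\begin{theorem}\label{strong}
Let $p,q\in\R^n$ and $\delta,\alpha,\beta,\epsilon>0$, and let $m$ and $M$ be the least and the greatest of the $2n$ numbers $e^{p_i},e^{q_i}$. Put $\eta=\epsilon/(\delta^2\alpha\beta)$ and, for a convex body $L$,
$$\Omega(L)=\Bigl\{x\in\partial L:\ \sum_{i:\,|p_i-q_i|\geq\delta}\langle n_x,e_i\rangle^2\geq\alpha\Bigr\}.$$
If a symmetric convex body $K$ satisfies $\gamma(e^{\frac{p+q}2}K)\leq(1+\epsilon)\sqrt{\gamma(e^pK)\gamma(e^qK)}$, then $\gamma^+(\Omega(e^zK))\leq\beta\gamma^+(\partial(e^zK))$ for some $z\in[p,q]$, or
$$r(K)\geq M^{-1}\sqrt{\log_+(1/\eta)},\qquad\text{or}\qquad r(K)\leq Cm^{-1}\sqrt n\,\eta^{\frac1{n+1}},$$
where $C$ is an absolute constant.
\end{theorem}

The statement in \cite[Theorem 1.4]{HLRV} is normalized differently. Remark \ref{normalization} explains how it follows from our proof, and why $m$ is needed for a bound uniform in $p$ and $q$.

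In Section 2 we recall the even Poincar\'e inequality and the reduction to it, with proofs. Section 3 contains the test function argument, and Section 4 concludes the proofs of Theorems \ref{main} and \ref{deficit}. Section 5, on which nothing earlier depends, proves Theorem \ref{strong}.

\section{Preliminaries}

For a convex body $K$, the symbols $\E$, $\Var$ and $\Cov$ refer to the probability measure $\gamma_K=\gamma(\,\cdot\cap K)/\gamma(K)$. Let $\gamma_{\partial K}$ be the $(n-1)$-dimensional Hausdorff measure on $\partial K$ weighted by the Gaussian density, so that $\gamma^+(S)=\gamma_{\partial K}(S)$ for $S\subset\partial K$. For a Lipschitz vector field $\xi$ on $K$, the divergence theorem reads
\begin{equation}\label{div}
\E\bigl(\dv\xi-\langle x,\xi\rangle\bigr)=\frac1{\gamma(K)}\int_{\partial K}\langle\xi,n_x\rangle\,d\gamma_{\partial K}.
\end{equation}
The Gaussian Poincar\'e inequality on a convex body \cite{BL76} says that every Lipschitz function $h$ on $K$ satisfies
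\begin{equation}\label{poin}
\Var h\leq\E|\nabla h|^2.
\end{equation}
For even functions the constant improves \cite{BL75,CFM}. We include a proof by the rotation trick of Brascamp and Lieb \cite{BL75}; see also \cite{CLR}.

\begin{lemma}\label{even}
If $K$ is a symmetric convex body and $h$ is even and Lipschitz on $K$, then $\Var h\leq\frac12\E|\nabla h|^2$.
\end{lemma}

\begin{proof}
Take independent $X,Y$ with law $\gamma_K$, and set $U=(X+Y)/\sqrt2$ and $W=(X-Y)/\sqrt2$. Given $U=u$, the vector $W$ has law $\gamma_{K_u}$, where
$$K_u=\bigl\{w:\ (u+w)/\sqrt2\in K,\ (u-w)/\sqrt2\in K\bigr\}$$
is symmetric and convex. As a function of $W$, the difference $h(X)-h(Y)$ is odd, so its conditional mean is zero. Its gradient in $W$ is $(\nabla h(X)+\nabla h(Y))/\sqrt2$. Applying \eqref{poin} on $K_u$ and averaging over $u$, we get
$$2\Var h=\E\bigl(h(X)-h(Y)\bigr)^2\leq\tfrac12\E|\nabla h(X)+\nabla h(Y)|^2=\E|\nabla h|^2.$$
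The last equality holds because $\nabla h$ is odd and hence has mean zero.
\end{proof}

For a symmetric matrix $A$, put
$$D_K(A)=2\E|Ax|^2-\Var\langle Ax,x\rangle.$$
The following reduction to $D_K$ is taken from \cite{CFM,HLRV}.

\begin{lemma}\label{taylor}
For every convex body $K$ and symmetric matrix $A$ there is $t\in[0,1]$ with
$$\log\frac{\gamma(e^{A/2}K)}{\sqrt{\gamma(K)\gamma(e^AK)}}=\frac18D_{e^{tA}K}(A).$$
\end{lemma}

\begin{proof}
Differentiating twice the function
$$V(t)=\log\gamma(e^{tA}K)=\mathrm{const}+t\tr A+\log\int_Ke^{-|e^{tA}x|^2/2}\,dx$$
gives $V''(t)=-D_{e^{tA}K}(A)$. By Taylor's formula, $V(\frac12)-\frac12(V(0)+V(1))=-\frac18V''(t)$ for some $t\in[0,1]$.
\end{proof}

\section{Stability in the even Poincar\'e inequality for $|x|^2$}

In this section $K$ is a symmetric convex body and $r=r(K)$.

\begin{lemma}\label{slab}
We have $\ \displaystyle n-\E|x|^2\geq\frac{r\,\gamma^+(\partial K)}{\gamma(K)}\geq e^{-r^2/2}$.
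\end{lemma}

\begin{proof}
The first inequality is \eqref{div} for $\xi=x$, since $\langle x,n_x\rangle\geq r$ on $\partial K$.

The ball $rB_2^n$ touches $\partial K$ at two antipodal points, so after a rotation we may assume that $|x_1|\leq r$ on $K$. The function $\psi(s)=e^{s^2/2}\int_0^se^{-t^2/2}\,dt$ satisfies $\psi'-s\psi=1$, and $|\psi|\leq re^{r^2/2}$ on $[-r,r]$. Hence \eqref{div} for $\xi=\psi(x_1)e_1$ gives $1\leq re^{r^2/2}\gamma^+(\partial K)/\gamma(K)$.
\end{proof}

\begin{proposition}\label{local}
We have $\ \displaystyle D_K(I)\geq\frac{2r^2e^{-r^2}}{(n+1)^2}$.
\end{proposition}

\begin{proof}
By Lemma \ref{even}, the symmetric bilinear form
$$Q(f,g)=\tfrac12\E\langle\nabla f,\nabla g\rangle-\Cov(f,g)$$
is positive semi-definite on the even Lipschitz functions on $K$. Let $\|\cdot\|_K$ be the norm with unit ball $K$, and take
$$f=|x|^2,\qquad g=1-\|x\|_K.$$
Then $Q(f,f)=D_K(I)$. Since $|\nabla g|\leq1/r$ almost everywhere, $Q(g,g)\leq1/(2r^2)$.

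As $g$ vanishes on $\partial K$, formula \eqref{div} for $\xi=gx$ reads
\begin{equation}\label{parts}
\E\langle x,\nabla g\rangle-\E(fg)=-n\,\E g.
\end{equation}
We use this identity twice. First, it gives
$$Q(f,g)=\E\langle x,\nabla g\rangle-\E(fg)+\E f\,\E g=-\bigl(n-\E|x|^2\bigr)\E g.$$
Second, $\langle x,\nabla g\rangle=g-1$ by homogeneity of the norm, and $g\geq0$ on $K$, so it gives
\begin{equation}\label{mean}
(n+1)\E g=1+\E(fg)\geq1.
\end{equation}
Together with Lemma \ref{slab}, this shows that $|Q(f,g)|\geq e^{-r^2/2}/(n+1)$. By the Cauchy--Schwarz inequality for $Q$,
\[
\frac{e^{-r^2}}{(n+1)^2}\leq Q(f,g)^2\leq Q(f,f)\,Q(g,g)\leq\frac{D_K(I)}{2r^2}.\qedhere
\]
\end{proof}

\section{Proofs of the main results}

\noindent\textbf{Proof of Theorem \ref{deficit}.}
Apply Lemma \ref{taylor} to $aK$ and $A=\log(b/a)I$. It shows that the left-hand side in the theorem equals $\frac18(\log(b/a))^2D_{sK}(I)$ for some $s\in[a,b]$. Now apply Proposition \ref{local} to $sK$, whose in-radius is $\rho=s\,r(K)$. \qed

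\medskip

\noindent\textbf{Proof of Theorem \ref{main} and Remark \ref{sqrt}.}
Put $\eta=\epsilon/(\log(b/a))^2$. Since $\log(1+\epsilon)\leq\epsilon$ and $n+1\leq2n$, the number $\rho$ from Theorem \ref{deficit} satisfies
$$\rho^2e^{-\rho^2}\leq16n^2\eta.$$
If $\rho\geq\sqrt n$, then $e^{-\rho^2}\leq16n\eta$. As $r(K)\geq\rho/b$, this is the first alternative. If $\rho<\sqrt n$, then
$$\Bigl(\frac{\rho}{\sqrt n}\Bigr)^{n+1}\leq\frac{\rho^2}{n}\leq16ne^n\eta\leq8^{n+1}\eta.$$
As $r(K)\leq\rho/a$, this is the second alternative.

For Remark \ref{sqrt}, split at $\rho=1$ instead. Then either $e^{-\rho^2}\leq16n^2\eta$ or $\rho^2\leq16en^2\eta\leq49n^2\eta$. \qed

\section{Stability in the strong B-inequality}

Here the rotation from Lemma \ref{even} reduces quadratic forms to linear functions. For these we need the following bound. Its proof specializes the argument of Livshyts \cite{Liv} and of \cite[Theorems 2.1 and 4.1]{HLRV}.

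\begin{lemma}\label{linear}
For every symmetric convex body $L$ and every $\theta\in\R^n$,
$$\int_{\partial L}\langle\theta,n_x\rangle^2\langle x,n_x\rangle\,d\gamma_{\partial L}\leq n\int_L\bigl(|\theta|^2-\langle\theta,x\rangle^2\bigr)\,d\gamma.$$
\end{lemma}

\begin{proof}
Integrals over $\partial L$ of continuous functions of $(x,n_x)$ depend continuously on $L$ in the Hausdorff metric \cite[Section 4.2]{Sch}, so we may assume that $L$ is smooth. Since $\int_L\langle\theta,x\rangle\,d\gamma=0$, there is a function $\phi$, smooth up to the boundary, with $\Delta\phi-\langle x,\nabla\phi\rangle=-\langle\theta,x\rangle$ in $L$ and $\langle\nabla\phi,n_x\rangle=0$ on $\partial L$. Integration by parts and the Bochner--Reilly formula \cite{KM} give
\begin{align*}
\int_L\langle\theta,\nabla\phi\rangle\,d\gamma&=\int_L\langle\theta,x\rangle^2d\gamma\\
&=\int_L\bigl(|\nabla\phi|^2+\|\nabla^2\phi\|^2\bigr)d\gamma+\int_{\partial L}\mathrm{II}(\nabla\phi,\nabla\phi)\,d\gamma_{\partial L}.
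\end{align*}
Here $\|\cdot\|$ is the Hilbert--Schmidt norm, and the second fundamental form $\mathrm{II}$ is non-negative by convexity. Therefore the field $F=\theta-\nabla\phi$ satisfies
$$\int_L\bigl(|F|^2+\|\nabla F\|^2\bigr)d\gamma\leq\int_L\bigl(|\theta|^2-\langle\theta,x\rangle^2\bigr)d\gamma.$$
On $\partial L$ we have $\langle\theta,n_x\rangle^2=\langle F,n_x\rangle^2\leq|F|^2$. It remains to apply \eqref{div} to $\xi=|F|^2x$, for which
\[
\dv\xi-\langle x,\xi\rangle\leq n|F|^2+2|F|\,|x|\,\|\nabla F\|-|F|^2|x|^2\leq n|F|^2+\|\nabla F\|^2.\qedhere
\]
\end{proof}

\begin{proposition}\label{localstrong}
For a symmetric convex body $K$ with in-radius $r$ and a symmetric matrix $A$,
$$D_K(A)\geq\frac{r^2e^{-3r^2/4}}{9(n+1)^4}\cdot\frac1{\gamma^+(\partial K)}\int_{\partial K}|An_x|^2\,d\gamma_{\partial K}.$$
\end{proposition}

\begin{proof}
In the notation of Lemma \ref{even}, we have $\langle AX,X\rangle-\langle AY,Y\rangle=2\langle AU,W\rangle$ and $\E|AU|^2=\E|AX|^2$. Hence
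$$D_K(A)=\frac2{\gamma(K)^2}\int_{\R^n}\int_{K_u}\bigl(|Au|^2-\langle Au,w\rangle^2\bigr)\,d\gamma(w)\,d\gamma(u).$$
Apply Lemma \ref{linear} with $L=K_u$ and $\theta=Au$. The boundary of $K_u$ contains the points $w=\sqrt2x-u$ for which $x\in\partial K$ and $y=\sqrt2u-x$ is interior to $K$, and at these points $n_w=n_x$. Their negatives form a disjoint part of $\partial K_u$ with the same contribution. In the variables $(x,y)$ we have $u=(x+y)/\sqrt2$ and $w=(x-y)/\sqrt2$. The Gaussian weight is unchanged, and the Jacobian is $2^{(n-1)/2}2^{-n/2}=2^{-1/2}$. Thus
\begin{equation}\label{double}
D_K(A)\geq\frac1{n\gamma(K)}\int_{\partial K}\E\bigl[\langle An_x,x+Y\rangle^2\langle x-Y,n_x\rangle\bigr]\,d\gamma_{\partial K}(x).
\end{equation}
Let $g=1-\|\cdot\|_K$ as before. Since $\langle Y,n_x\rangle\leq\|Y\|_K\langle x,n_x\rangle$, we have $\langle x-Y,n_x\rangle\geq rg(Y)$. By the symmetry of $Y$, the expectation in \eqref{double} is therefore at least $r\,\E[g(Y)\langle An_x,Y\rangle^2]$.

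For a unit vector $v$, write $\ell(y)=\langle v,y\rangle$ and apply \eqref{div} to $\xi=g^3\ell v$. Using $0\leq g\leq1$ and $|\nabla g|\leq1/r$, we get
$$\E g^3\leq\E(g\ell^2)+\frac3r\E(g^2|\ell|)\leq\frac12\E g^3+\Bigl(1+\frac9{2r^2}\Bigr)\E(g\ell^2).$$
By \eqref{mean} and Jensen's inequality $\E g^3\geq(n+1)^{-3}$, so
$$\E(g\ell^2)\geq\frac{r^2}{(2r^2+9)(n+1)^3}\geq\frac{r^2e^{-r^2/4}}{9(n+1)^3}.$$
Insert this into \eqref{double}, and use $r/\gamma(K)\geq e^{-r^2/2}/\gamma^+(\partial K)$ from Lemma \ref{slab}.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{strong}.}
Let $A=\operatorname{diag}(q-p)$. Lemma \ref{taylor}, applied to $e^pK$, gives $z\in[p,q]$ with $D_{e^zK}(A)\leq8\epsilon$. The in-radius $\rho$ of $e^zK$ lies between $m\,r(K)$ and $M\,r(K)$, and $|An_x|^2\geq\delta^2\alpha$ on $\Omega(e^zK)$. If the first alternative fails, Proposition \ref{localstrong} yields
$$\rho^2e^{-3\rho^2/4}\leq72(n+1)^4\eta.$$
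If $\rho\geq5\sqrt n$, then $\rho^2e^{\rho^2/4}\geq25e^{6n}\geq72(n+1)^4$. Hence $e^{-\rho^2}\leq\eta$, which gives the second alternative. If $\rho<5\sqrt n$, then
\begin{equation}\label{small}
\Bigl(\frac{\rho}{5\sqrt n}\Bigr)^{n+1}\leq\rho^2\leq72(n+1)^4e^{19n}\eta\leq C_0^{\,n+1}\eta
\end{equation}
for an absolute constant $C_0$, which gives the third. \qed

\begin{remark}\label{normalization}
Write $|e^p|$ for the Euclidean norm of $(e^{p_1},\dots,e^{p_n})$. In \cite[Theorem 1.4]{HLRV} it is assumed that $|e^p|\leq|e^q|$ and that $\epsilon$ is small enough. There $M$ and $m$ are replaced by $|e^q|$ and $|e^p|$, and $1/\eta$ by $1/(n^2\eta)$ under the logarithm. Since $M\leq|e^q|$, our second alternative implies theirs. Our third one coincides with theirs when $n=1$. For $n\geq2$, inequality \eqref{small} gives $r(K)\leq m^{-1}(C_0^{\,n+1}\eta)^{1/2}$, which implies their third alternative once $\eta$ is small in terms of $n$, $p$ and $q$. So their statement follows if the threshold for $\epsilon$ may depend on the fixed parameters.

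Some such dependence is necessary. Take $K=[-1,1]^2$, $p=(-N,0)$, $q=(1-N,0)$, $\delta=1$ and $\alpha=\beta=\frac12$, and let $N\to\infty$. The deficit tends to $0$, and $\Omega(e^zK)$ carries almost all of the Gaussian perimeter for every $z\in[p,q]$. Yet $r(K)=1$, while $|e^p|$ and $|e^q|$ tend to $1$.
\end{remark}

\end{document}
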